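# A sharp constraint count for the poor minima of deep ReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the jamming picture of deep learning, a network can be trapped at positive loss only if the constraints acting on it are about as numerous as its parameters. This picture has rested on an unproved hypothesis about the spectrum of the Hessian. Here we prove a constraint count that needs no such hypothesis, and we find its optimal constant. For almost every training set, every positive-loss local minimum of a ReLU network with $L$ hidden layers, differentiable or not, satisfies $N_\Delta+N_c>N_{\rm eff}/L$. Here $N_\Delta$ counts the unsatisfied data, $N_c$ their vanishing pre-activations, and $N_{\rm eff}$ the parameters that act on those data. With one hidden layer, poor minima are thus never hypostatic once cusps are counted. For Gaussian data we replace $N_{\rm eff}$ by a constant fraction of the number of weights in the first layer, under elementary conditions on conditioning and signal propagation. Finally, we show that $1/L$ cannot be improved. On an open set of training sets, fully-connected networks with $N$ parameters, almost all effective, have smooth non-global minima held by only $(1+o(1))N/L$ data. No count with a depth-independent constant can therefore hold for all generic data.

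## I. Introduction

Neural networks are trained by descending a non-convex loss. When the number of parameters $N$ is a large enough multiple of the number of data $P$, the descent is observed to end at zero loss. Two questions follow. How many data does it take to hold a *poor minimum*, by which we mean a local minimum of positive loss? And how does this number depend on depth?

Geiger et al. [1,2] approached these questions through the jamming of repulsive particles, whose stability requires a minimal number of contacts [3]. The analogy had been developed for the perceptron [4], and was extended to shallow networks in [5]. The central prediction of [1] is that a poor minimum needs at least $C_0N$ constraints, so that the transition to zero loss occurs at some $N^*=O(P)$. For the rectified linear unit (ReLU) and random data, they argue that $C_0=1/2$ at every depth. The argument is heuristic.

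Rigorous results cover narrower situations. Soudry and Carmon [6] add generic dropout-like noise to the activations, and exclude differentiable poor minima of a one-hidden-layer network with at least $P$ weights. In deeper networks they must also freeze the lower layers at generic values. Karhadkar et al. [7] remove the noise and exclude such minima in most activation regions. Their deep result needs a layer of at least $P$ neurons, a width also required for smooth activations in [8], and they treat non-differentiable minima for one-dimensional inputs. Laurent and von Brecht [9] use the multilinearity of ReLU networks to show that minima of the linear hinge loss are flat or non-differentiable. Tangent-kernel methods reach $N\sim P\,\mathrm{polylog}P$, but only near a random initialization [10,11]. On the negative side, poor minima in which the network degenerates to a linear model exist however wide it is [12,13]. A statement about all minima must therefore involve an effective number of parameters.

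Here we prove such a statement for ReLU networks of any depth, with all layers trained and no added noise. It holds at every local minimum, and one of its inequalities has the form predicted in [1] with $C_0=1/L$. We then show that this constant is optimal. Our results concern the landscape, and we do not analyze the training dynamics.

## II. Constraint counting in deep networks

### A. The stability argument

The Hessian of a quadratic hinge loss splits as $\mathcal H=\mathcal H_0+\mathcal H_p$. The first term is positive semi-definite, with rank at most the number $N_\Delta$ of unsatisfied data. The second contains the second derivatives of the network output. If $\mathcal H_p$ has $N_-$ negative eigenvalues, a smooth minimum must have $N_\Delta\ge N_-$. Reference [1] subtracts the number $N_c$ of cusps of the loss and takes $N_-=N/2$, which gives
$$N_\Delta+N_c\ge N/2 .\tag{1}$$
The measured value $N_c\approx N/4$ then yields $N^*\le4P$.

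The value $N_-=N/2$ comes from self-averaging and factorization hypotheses. These are hard to justify at a minimum, where the weights depend on the data. We use instead directions along which the second derivative of the output *vanishes*, namely the weights of a single layer. With few constraints, most of these directions are exactly flat, which does not by itself contradict stability. The key step is to show that, for generic data, a flat direction must also preserve the *input gradient* of the network at the data that carry a force.

### B. Deep learning

**Set-up:** The data are $X=(x_1,\dots,x_P)$ with $x_\mu\in\mathbb R^d$, and the labels are $y_\mu=\pm1$. The network has $L\ge 1$ hidden layers of arbitrary widths:
$$z^1=W^1x-B^1,\qquad z^{l+1}=W^{l+1}\rho(z^l)-B^{l+1},\qquad f=z^{L+1}\in\mathbb R,$$
where $\rho(z)=\max(0,z)$. The vector $\mathbf W$ collects all $N$ weights and biases, and "layer $l$" refers to $(W^l,B^l)$. For a fixed $\epsilon>0$, the loss is
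$$\mathcal L=\frac1{2P}\sum_\mu\max(0,\Delta_\mu)^2,\qquad\Delta_\mu=\epsilon-y_\mu f(x_\mu).$$
A pattern is *unsatisfied* if $\Delta_\mu\ge0$, and $N_\Delta$ is the number of such patterns. It is *loaded* if $\Delta_\mu>0$. We write $S$ for the set of loaded patterns and $c_\mu=y_\mu\Delta_\mu$ for their forces.

**Cusps and slopes:** A *cusp* is a pair $(\mu,j)$ formed by an unsatisfied pattern and a hidden neuron with $z_j(x_\mu)=0$. There are $N_c$ cusps, of which $N_c^{\ge l}$ lie in layers $l,\dots,L$.

Given a number $s_j$ for each hidden neuron, let $f^s$ be the *gated* network in which $\rho(z_j)$ is replaced by $s_jz_j$. Its output and pre-activations are affine in $x$, and affine in each layer separately. Slopes $s_\mu$ are *admissible* for pattern $\mu$ if

- $s_{\mu j}=1$ where $z_j(x_\mu)>0$,
- $s_{\mu j}=0$ where $z_j(x_\mu)<0$,
- $s_{\mu j}\in[0,1]$ where $z_j(x_\mu)=0$.

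With admissible slopes, the gated and true networks have the same pre-activations at $x_\mu$.

**Effective number of parameters:** As in Appendix A of [1], we measure how the parameters change the network *near* the data. For admissible $s=(s_\mu)_\mu$, let $G^s$ be the linear map
$$V\longmapsto\big(\partial_Vf^{s_\mu}(x_\mu),\ \partial_V\nabla_xf^{s_\mu}\big)_{\mu\in S},$$
where $\partial_V$ is the derivative along a direction $V$ in parameter space. Each loaded pattern contributes $d+1$ rows. Let $\bar G$ consist of the rows of the loaded patterns that have no cusp, which do not depend on $s$. A subscript $l$ selects the columns of layer $l$. We set
$$N_{\rm eff}=\operatorname{rk}\bar G,\qquad N_l=\operatorname{rk}\bar G_l .$$
Reference [1] uses all patterns in this definition. We show at the end of Sec. V that no useful count holds if the satisfied ones are included.

**Main results:**

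**Theorem 1.** *Fix the architecture and the labels. For Lebesgue-almost every $X$, every poor minimum satisfies:*

*(a) $N_\Delta+N_c\ge1+N_{\rm eff}/L$;*

*(b) $N_\Delta+N_c^{\ge l}\ge1+N_l$ for every layer $l$;*

*(c) for every layer $l$, $N_\Delta+N_c\ge1+\operatorname{rk}G^s_l$ for some admissible $s$.*

For random data the ranks can be eliminated. Let the first layer have $h=d$ neurons, with rows $w_j\neq0$, and fix $\kappa\ge1$. We call this layer *$\kappa$-conditioned* if the matrix with rows $w_j/\|w_j\|$ has operator norm at most $\kappa$, and $|B^1_j|\le\kappa\|w_j\|$ for all $j$. Gaussian initializations (with high probability) and orthogonal ones have this property with $\kappa=O(1)$. We say that pattern $\mu$ *transmits* if, for all admissible slopes, the back-propagated signal $\delta_{\mu j}=\partial f^{s_\mu}/\partial z^1_j$ is non-zero for at least $h/\kappa$ neurons $j$.

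**Theorem 2.** *For every $\kappa\ge1$ there are $\alpha,K>0$ with the following property. Let $P\le e^{\alpha h}$ and let the $x_\mu$ be independent standard Gaussian vectors in $\mathbb R^h$. With probability at least $1-2e^{-\alpha h}$, for all labels and all architectures above the first layer, every local minimum with a $\kappa$-conditioned first layer satisfies one of the following:*

*(i) fewer than $Kh$ loaded patterns transmit;*

*(ii) $N_\Delta+N_c>\alpha h^2$.*

**Theorem 3.** *Fix $L\ge1$, and let the input and all hidden layers have width $h\to\infty$. There are labels and a non-empty open set of inputs $X$, with*
$$P=(1+o(1))\,N/L,$$
*such that for each of these $X$ the loss has a local minimum that is not global and has $N_c=0$ and $N_{\rm eff}=(1-o(1))N$.*

Since $N_\Delta\le P$, Theorem 3 shows that the constant in Theorem 1(a) is optimal at every depth.

## III. For generic data each layer requires its own count

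The proof of Theorem 1 uses two lemmas, proved in Appendix A.

**Lemma 1.** *At every local minimum there are admissible slopes with $\sum_{\mu\in S}c_\mu\nabla_{\mathbf W}f^{s_\mu}(x_\mu)=0$.*

**Lemma 2.** *Let $\Phi(\theta;X)$ be a polynomial. For almost every $X$, at every $\theta$ with $\nabla_\theta\Phi=0$, every null vector $\dot\theta$ of $\nabla^2_\theta\Phi$ satisfies $\partial_{\dot\theta}\nabla_X\Phi=0$.*

Lemma 2 says that a generic perturbation of the data exerts no force on a zero mode. It is a form of the parametric Sard argument, used for semialgebraic optimization in [14] and for the zero-loss set of networks in [15].

**Exceptional data:** Choose a set $S$ of patterns. For each $\mu\in S$ and each hidden neuron, either fix the slope to $0$ or $1$, or leave it free. Let $\sigma$ be the vector of free slopes, and define
$$\Phi(\mathbf W,\sigma;X)=\frac12\sum_{\mu\in S}\big(\epsilon-y_\mu f^{s_\mu}(x_\mu;\mathbf W)\big)^2 .\tag{2}$$
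There are finitely many such polynomials. We discard the null set of $X$ on which Lemma 2, with $\theta=(\mathbf W,\sigma)$, fails for one of them.

Now let $\mathbf W$ be a poor minimum. Let $\mathcal Z$ be the set of cusps of loaded patterns. We use the polynomial (2) in which $S$ is the loaded set, the slopes in $\mathcal Z$ are free, and the other slopes take their admissible values.

**Flat directions:** Call a set $\mathcal B$ of parameters a *block* if the gated output and all gated pre-activations are jointly affine in these parameters. Each layer is a block. Let $U\subset\mathbb R^{\mathcal B}$ be the space of directions $V$ such that
$$\partial_Vf^{s_\mu}(x_\mu)=0\ \text{ for every unsatisfied }\mu,\qquad\partial_Vz^{s_\mu}_j(x_\mu)=0\ \text{ for every cusp }(\mu,j).\tag{3}$$

Take a small $V\in U$. By affinity, the gated pre-activations of the unsatisfied patterns have the same signs at $\mathbf W+V$ as at $\mathbf W$, and those that vanished still vanish. By induction on the layers they equal the true pre-activations at $\mathbf W+V$. In particular, $U$ does not depend on the admissible slopes used in Eq. (3).

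The outputs on unsatisfied patterns are unchanged, and the other patterns remain satisfied. Hence, for $V$ in a small open ball of $U$, the point $\mathbf W+V$ is again a local minimum, with the same forces and the same cusps.

**Flat directions and input gradients:** By Lemma 1, each such $V$ has slopes $\sigma(V)\in[0,1]^{\mathcal Z}$ with $\nabla_{\mathbf W}\Phi=0$. Let $g_{\mu j}$ be the derivative of $f^{s_\mu}$ with respect to the activity $s_{\mu j}z_j$ of neuron $j$. It does not depend on $x$, and
$$\partial f^{s_\mu}(x)/\partial\sigma_{\mu j}=g_{\mu j}\,z^{s_\mu}_j(x).\tag{4}$$
This vanishes at $x=x_\mu$. Thus $(\mathbf W+V,\sigma(V))$ is a critical point of $\Phi$ in all the variables $\theta$.

A semialgebraic family of non-empty sets has a semialgebraic selection, and a semialgebraic map is $C^1$ on a dense open set [16]. We may therefore take $\sigma(\cdot)$ to be $C^1$ near some point $V_0$ of the ball. Let $s$ be the slopes given by $\sigma(V_0)$. They are admissible at $\mathbf W$. Derivatives with respect to $\mathcal B$ at fixed $s$ are the same at $\mathbf W$ and at $\mathbf W+V_0$, by affinity.

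Fix $V\in U$ and let $\dot\sigma=\partial_V\sigma(V_0)$. The vector $(V,\dot\sigma)$ is tangent to a family of critical points, so it is a null vector of $\nabla^2_\theta\Phi$. We have $\nabla_{x_\mu}\Phi=-c_\mu\nabla_xf^{s_\mu}$, and $c_\mu\ne0$ is constant along the family. Put $\eta_{\mu j}=c_\mu g_{\mu j}\dot\sigma_{\mu j}$. Lemma 2 and Eq. (4) give
$$c_\mu\,\partial_V\nabla_xf^{s_\mu}=-\sum_{j:(\mu,j)\in\mathcal Z}\eta_{\mu j}\nabla_xz^{s_\mu}_j\qquad(\mu\in S).\tag{5}$$
So $G^sV$ is a fixed linear function of $\eta\in\mathbb R^{\mathcal Z}$, and $\bar GV=0$.

The vector $\eta$ is itself constrained. The balance of forces
$$\sum_{\mu\in S}c_\mu\nabla_{\mathcal B}f^{s_\mu}(x_\mu)=0\tag{6}$$
holds along the family, and its left side depends on $V$ only through the slopes. Differentiate it, using Eq. (4) and the vanishing of $z_j$ at the cusps. This gives $Z^{\mathsf T}\eta=0$, where $Z$ is the matrix with rows $\nabla_{\mathcal B}z_j^{s_\mu}(x_\mu)$ for $(\mu,j)\in\mathcal Z$. Consequently
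$$\dim G^s(U)\le|\mathcal Z|-\operatorname{rk}Z .\tag{7}$$

**Counting:** Consider the conditions (3). The outputs of the loaded patterns contribute at most $|S|-1$ independent ones, by Eq. (6). Their cusps contribute $\operatorname{rk}Z$. The patterns with $\Delta_\mu=0$ and their cusps contribute at most $N_\Delta+N_c-|S|-|\mathcal Z|$. Adding Eq. (7), the columns of $G^s$ in $\mathcal B$ satisfy
$$\operatorname{rk}G^s_{\mathcal B}\le\operatorname{codim}U+\dim G^s(U)\le N_\Delta+N_c-1 .\tag{8}$$
Taking $\mathcal B$ to be layer $l$ proves (c).

Since $\bar G$ vanishes on $U$, we also have $N_l\le\operatorname{codim}U$. Cusps below layer $l$ impose no condition in Eq. (3), so $\operatorname{codim}U\le N_\Delta-1+N_c^{\ge l}$. This proves (b).

**Summing over layers:** The last two layers can be treated together. Let $v_j$ be the output weights. Form the set $\mathcal B'$ from the incoming weights and biases of the last hidden neurons with $v_j\ne0$, the output weights that vanish, and the output bias. This set is a block.

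If $v_j=0$, the columns of the incoming weights and bias of neuron $j$ are zero. If $v_j\ne0$, the column of $v_j$ is a linear combination of those columns, by homogeneity. So the columns in $\mathcal B'$ span those of layers $L$ and $L+1$. Applying Eq. (8) to $\mathcal B'$ and to layers $1,\dots,L-1$ gives $N_{\rm eff}\le L(N_\Delta+N_c-1)$. This proves (a). ∎

**Saddles:** The same idea bounds the number of unstable directions.

**Proposition 4.** *For almost every $X$, consider a stationary point of positive loss with $N_c=0$ and no $\Delta_\mu$ equal to zero. For every $l$, the Hessian has at least $N_l-N_\Delta+1$ negative eigenvalues.*

*Proof.* Near this point $P\mathcal L=\Phi$, with no free slopes. Define $U$ by Eq. (3) in layer $l$. Its codimension in that layer is at most $N_\Delta-1$, and the form $\mathcal H$ vanishes on $U\times U$. By Lemma 2, $U_0=U\cap\ker\mathcal H$ lies in $\ker\bar G_l$. Hence $\dim U/U_0\ge N_l-N_\Delta+1$. The space $U/U_0$ is totally isotropic for the non-degenerate form induced by $\mathcal H$, so its dimension is at most the number of negative eigenvalues. ∎

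**Other settings:** For inputs on a sphere, Eq. (5) holds in the tangent directions. One row per pattern is lost, and Theorem 1 holds with $2N_\Delta$ in place of $N_\Delta$. For the cross-entropy loss it holds with all patterns loaded and $N_\Delta=P$. Indeed, the decomposition and selection theorems that we use hold in any o-minimal structure [16], and the real exponential field is one [17].

## IV. For random data the number of constraints jumps to order $h^2$

We now prove Theorem 2. A change $(V,b)$ of the first layer changes $f^{s_\mu}$ by the affine function $\delta_\mu^{\mathsf T}(Vx-b)$. Therefore
$$\operatorname{rk}G^s_1=(h+1)\operatorname{rk}(\delta_{\mu j})_{\mu\in S,\ j\le h}.\tag{9}$$
The entries $\delta_{\mu j}$ depend on the upper layers, over which we have no control. However, $\delta_{\mu j}\ne0$ requires $z^1_j(x_\mu)\ge0$. Low-rank matrices have few possible supports, and we show that none of them is compatible with this condition. Counting supports is a known way to bound ranks, see [18,19].

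**Constants:** Let $\xi$ be a standard Gaussian variable, and set
$$p=\kappa^{-1}\,\mathbb P(\xi\le-1-\kappa),\qquad\tau=p/6,\qquad\beta=p^2/(8\kappa^2).$$
Choose $0<\alpha\le\beta/4$ such that $2\alpha\log(e+e/\alpha)\le\beta/4$. Choose an integer $K\ge8\beta^{-1}\log(1+2\kappa/\tau)$, and put $k=Kh$.

**Supports of low-rank matrices:** A family of $n$ polynomials of degree at most two in $\nu$ variables has at most $\binom{2n+\nu}{\nu}$ zero-patterns [18]. The entries of a $k\times h$ matrix of rank at most $\lfloor\alpha h\rfloor$ are $kh$ quadratic polynomials in $\nu=\lfloor\alpha h\rfloor(k+h)\le2\alpha kh$ variables. Such matrices thus have at most
$$(e+e/\alpha)^{2\alpha kh}\le e^{\beta kh/4}$$
distinct supports.

**A net of first layers:** Dividing a row and its bias by $\|w_j\|$ changes no sign. We may thus consider pairs $(\hat W,b)$ with unit rows, $\|\hat W\|_{\rm op}\le\kappa$ and $\|b\|_\infty\le\kappa$. By the volume bound, this set contains a $\tau$-net for the norm $\max(\|\hat W\|_{\rm op},\|b\|_\infty)$ with at most $(1+2\kappa/\tau)^{2h^2}\le e^{\beta kh/4}$ points.

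**One support:** Fix $k$ patterns, a point $(\hat W',b')$ of the net, and a set $\Sigma$ of at least $kh/\kappa$ pairs $(\mu,j)$ among these patterns. Define
$$F(X)=\sum_{(\mu,j)\in\Sigma}\min\big(1,\ \rho(b'_j-\hat w'_j\cdot x_\mu)\big).$$
Each term has mean at least $\kappa p$, so $\mathbb EF\ge pkh$. By Cauchy–Schwarz, $F$ is $\kappa\sqrt{kh}$-Lipschitz in $X$. Gaussian concentration [20] gives
$$\mathbb P(F\le pkh/2)\le e^{-\beta kh}.$$

There are at most $P^k\le e^{\beta kh/4}$ choices of patterns. So, except with probability $e^{-\beta kh/4}\le e^{-\alpha h}$, we have $F>pkh/2$ for all choices of patterns, all net points, and all supports $\Sigma$ of size at least $kh/\kappa$ of matrices of rank at most $\alpha h$. Except with probability $Pe^{-h/2}\le e^{-\alpha h}$, we also have $\|x_\mu\|\le2\sqrt h$ for all $\mu$. Finally, Theorem 1 holds almost surely for all of the countably many architectures and labelings.

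**End of the proof:** Suppose that (i) fails. Take the slopes given by Theorem 1(c) for $l=1$, and take $k$ loaded patterns that transmit. Their matrix $(\delta_{\mu j})$ has a support $\Sigma$ of size at least $kh/\kappa$, on which $\hat w_j\cdot x_\mu-b_j\ge0$. For a net point within distance $\tau$ of $(\hat W,b)$,
$$F\le\sum_\mu\big(\sqrt h\,\|(\hat W-\hat W')x_\mu\|+h\tau\big)\le3\tau kh=pkh/2 .$$
The rank of this matrix must therefore exceed $\alpha h$. Equation (9) and Theorem 1(c) give (ii). ∎

## V. The constant $1/L$ is optimal

A pattern that activates one neuron per layer sees a product of $L$ weights, and $h^2$ such patterns can cover all $Lh^2$ weights. A pattern that activates every neuron sees the sum of these products over all paths. By the inequality of arithmetic and geometric means, one cannot hold the sum fixed without lowering some product. To turn this into a proof of Theorem 3, we select the paths with a few auxiliary neurons and immobilize their weights with $O(h)$ further patterns. Implicit constants in this section depend on $L$.

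**The reference network:** Let $m=h-3L-1\ge3$. Split the input as $x=(q,u_1,\dots,u_L,u_\circ)$, with $q\in\mathbb R^m$, $u_l\in\mathbb R^3$ and $u_\circ\in\mathbb R$. Hidden layer $l$ contains:

- $m$ *signal* neurons, with activities $q^l$;
- $3(L-l)+1$ *carriers*, with activities $u^l_k+C$ for $k\in\{l+1,\dots,L,\circ\}$;
- $3l$ *idle* neurons, with no connections and pre-activation $-1$.

The constant $C$ is chosen last, large enough for the carriers to be active on all the data. With $q^0=q$ and $u^0=u$, consider networks of the *normal form*
$$\begin{aligned}q^l&=\rho\big(W^lq^{l-1}+E^lu^{l-1}-b^l\big),\\u^l_k&=u^{l-1}_k+\Lambda^l_kq^{l-1}+\Gamma^l_ku^{l-1}_l,\\f&=v\cdot q^L+e\,u^L_\circ-b^{L+1},\end{aligned}\tag{10}$$
where the column of $E^l$ that multiplies the first coordinate of $u^{l-1}_l$ is $\mathbf 1$. From here on $W^l$ denotes only the signal-to-signal weights. Let $\mathcal N$ be the affine space of normal forms.

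The reference network $\mathbf W_*\in\mathcal N$, with output $f_*$, has $\Lambda=\Gamma=0$, $b=0$, $v=\mathbf 1$, $e=1$, and
$$W^l=A\equiv\frac{I+\mathbf 1\mathbf 1^{\mathsf T}}{m+1},\qquad E^lu^{l-1}=\Xi\,u^{l-1}_l ,$$
where $\Xi$ has rows $\xi_j=(1,j,j^2)$. The matrix $A$ is symmetric, stochastic and invertible, with positive entries.

Every fully-connected network near $\mathbf W_*$ can be brought to normal form without changing its outputs near the data. First reset the idle neurons. Then, for $l=1,\dots,L$ in turn, rescale the signal neurons of layer $l$, apply an affine change of variables to its carriers, and absorb the inverse changes in layer $l+1$. This map is continuous and fixes $\mathcal N$. Hence a local minimum within $\mathcal N$, close enough to $\mathbf W_*$, is a local minimum with respect to all $N$ parameters.

**Selecting the active neurons:** A *word* $\omega=(\omega_1,\dots,\omega_L)$ lists the set of active signal neurons in each layer. Let $f_\omega$ be the affine function of $x$ that Eq. (10) defines with these active sets.

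At $\mathbf W_*$, the input $u_l$ adds an arbitrary quadratic polynomial in $j$ to the pre-activations of layer $l$. The polynomials $-M$, $M$ and $t-M(j-j_0)^2$, with suitable $t$ and large $M$, make $\omega_l$ equal to $\emptyset$, to $[m]=\{1,\dots,m\}$, and to $\{j_0\}$. For any $q$, every word with such letters is thus realized without cusps on an open set of $(u_1,\dots,u_L)$. The input $u_\circ$ shifts $f_*$ without changing the word.

**Pins:** Two patterns with opposite labels at the same point contribute $f^2+\text{const}$ to $P\mathcal L$, as long as $|f|<\epsilon$. Three patterns with labels $+,+,-$ contribute $\frac32(f-\epsilon/3)^2+\text{const}$. We call these groups *pins*, and place them where $f_*=0$ and $f_*=\epsilon/3$ respectively. A pin *holds* if $f=f_*$ at its point.

Consider an $n$-dimensional subspace of inputs that contains the direction $u_\circ$ and meets the region of a word $\omega$. In this region we can place $n+1$ affinely independent pins, $n$ with value $0$ and one with value $\epsilon/3$. If they hold, then $f_\omega=f_{*,\omega}$ on the whole subspace.

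**The data:** Call a word *basic* if its letters belong to $\{\emptyset,\{1\},\{2\},\{3\}\}$. The training set consists of the following.

1. For each basic word, pins that fix $f_\omega$ on $\mathbb R^h$.
2. For each word obtained from a basic one by replacing a single letter with any singleton, pins that fix $f_\omega$ on $\{q=0\}$.
3. One pin at $q=\mathbf 1$, $u_1=\dots=u_L=0$, where all signal neurons are active.
4. For each $(i,j)\in[m]^2$, one pattern $x_{ij}$ with label $+1$. It has $q$ equal to the $i$-th basis vector, and word $(\{j\},\{i\},\{j\},\dots)$, realized with $t=0$. Its coordinate $u_\circ$ is set so that $f_*(x_{ij})=\epsilon$.
5. For each $l\le L$ and $j\le m$, one pin in the region of the word $\omega^{l,j}=([m],\dots,[m],\{j\},\{1\},\dots,\{1\})$, with $\{j\}$ in position $l$.

Item 4 has $m^2$ patterns and the other items have $O(h)$. Since $N=Lh^2+O(h)$, we get $P=(1+o(1))N/L$. The following lemma is proved in Appendix B.

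**Lemma 3.** *If $\mathbf W\in\mathcal N$ is close to $\mathbf W_*$, all pins hold, and $f(x_{ij})\ge\epsilon$ for all $i,j$, then $\mathbf W=\mathbf W_*$.*

Near $\mathbf W_*$, the loss is a constant plus non-negative terms that all vanish exactly under the hypotheses of Lemma 3. So $\mathbf W_*$ is a strict local minimum in $\mathcal N$.

**Almost all parameters are effective:** Let $V$ change only off-diagonal entries of $W^1,\dots,W^L$, and suppose that $\bar GV=0$ at $\mathbf W_*$. For the word $\omega^{l,j}$, the gradient of $f$ with respect to $q$ is $\gamma\,W^l_{j\cdot}W^{l-1}\cdots W^1$, where $\gamma>0$ is a product of later weights.

Assume by induction that $V^1=\dots=V^{l-1}=0$. Then
$$\big((\partial_V\gamma)A_{j\cdot}+\gamma V^l_{j\cdot}\big)A^{l-1}=0 .$$
As $A$ is invertible, $V^l_{j\cdot}$ is proportional to $A_{j\cdot}$. As its $j$-th entry is zero, it vanishes. Hence $V=0$, and $N_{\rm eff}\ge Lm(m-1)=(1-o(1))N$.

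**An open set of data:** Take a small closed ball of $\mathcal N$ around $\mathbf W_*$ and a small neighborhood of the data. On them no pre-activation vanishes, the patterns of the pins stay loaded, and the rank bound persists. On the boundary of the ball the loss exceeds its value at the center, and this remains true for nearby data. The minimum over the ball is then interior, so it is a local minimum with the required $N_c$ and $N_{\rm eff}$.

Restrict to the open subset where the inputs are distinct. There the minimum is not global. Three idle neurons of the first layer can form a hat function of a generic projection of $x$, non-zero at a single loaded pattern. One idle neuron per layer carries it to the output, where it removes the loss of that pattern and changes no other output. This proves Theorem 3. ∎

**The spectrum of $\mathcal H_p$:** At these minima $\mathcal H_p$ is non-negative on the common kernel of the gradients of the unsatisfied patterns. Thus $N_-\le N_\Delta\le(1/L+o(1))N$. For $L\ge3$, both $N_-=N/2$ and Eq. (1) fail on an open set of data.

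**Why satisfied patterns are excluded from $N_{\rm eff}$:** Keep only the $2h+3$ patterns that pin the word $(\emptyset,\dots,\emptyset)$. Add the points of item 5 with label $+1$, shifting $u_\circ$ so that they are satisfied. The rank of $\bar G$ extended to all patterns is still $(1-o(1))N$, yet $\mathbf W_*$ is a poor minimum with $N_\Delta=2h+3$. This persists for nearby data, because the parameters $\Lambda^1_\circ,\Gamma_\circ,e,b^{L+1}$ can realize any nearby affine function on the pinned region.

## VI. Conclusion

For generic data, the stability argument of jamming can be replaced by an exact count. Its ingredients are that a ReLU network is piecewise affine in each layer, and that perturbations of the data cannot couple to zero modes.

*Poor minima and over-parametrization:* A poor minimum must have $N_{\rm eff}<L(P+N_c)$. For Gaussian data and $h^2\ge(P+N_c)/\alpha$, a minimum with a conditioned first layer leaves only $O(h)$ transmitting patterns loaded. At fixed depth, the required number of parameters is linear in $P+N_c$, with no logarithmic factor and no proximity to the initialization. We do not bound $N_c$, which is an input here as it is in [1].

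*Isostatic or hypostatic:* For $L=1$, the matrix $\mathcal H_p$ only couples the $h$ output weights to the first layer. Its rank is at most $2h$, so the stability argument gives no extensive bound. Theorem 1 gives $N_\Delta+N_c>N_{\rm eff}$, which excludes hypostatic minima if cusps count as contacts, as they do in the linear perceptron [21]. For $L=2$ it proves Eq. (1) with $N$ replaced by $N_{\rm eff}$. For every $L\ge2$, hypostatic minima exist by Theorem 3.

*Role of depth:* The best constant valid for almost all data is exactly $1/L$. This does not contradict the depth-independent threshold observed in [1], since the data of Theorem 3 have positive probability but are very special. It shows that a proof of depth independence must use more than genericity and the effective number of parameters. Whether a constant independent of $L$ holds with high probability for random data remains open.

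## Appendix A: Force balance and zero modes

**Proof of Lemma 1:** We use a standard smoothing argument. Replace $\rho$ by $\rho_n(z)=n^{-1}\log(1+e^{nz})$. The resulting loss $\mathcal L_n$ is $C^1$ and converges to $\mathcal L$ uniformly on compact sets.

Let $\mathbf W_n$ minimize $\mathcal L_n(\mathbf W')+\|\mathbf W'-\mathbf W\|^2$ over a closed ball on which $\mathbf W$ minimizes $\mathcal L$. The limiting function has $\mathbf W$ as its only minimizer, so $\mathbf W_n\to\mathbf W$. For large $n$ the point $\mathbf W_n$ is interior, and thus $\nabla\mathcal L_n(\mathbf W_n)\to0$.

By back-propagation, this gradient is a polynomial in the weights, the activities, the forces $y_\mu\max(0,\Delta_\mu)$, and the slopes $\rho_n'(z)\in(0,1)$. The first three converge to their values at $\mathbf W$. The slopes converge along a subsequence, and their limits are admissible. Passing to the limit proves the lemma. ∎

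**Proof of Lemma 2:** The algebraic set $\{(\theta,X):\nabla_\theta\Phi=0\}$ is a finite union of smooth manifolds [22]. By Sard's theorem, almost every $X$ is a regular value of the projection $(\theta,X)\mapsto X$ on each of them.

Take such an $X$ and a critical point $\theta$. For every perturbation $X'$ of the data, the manifold through $(\theta,X)$ has a tangent vector of the form $(\theta',X')$. Differentiating $\nabla_\theta\Phi=0$ along it gives
$$\nabla^2_\theta\Phi\;\theta'+\partial_{X'}\nabla_\theta\Phi=0 .$$
The scalar product with a null vector $\dot\theta$ yields $\partial_{X'}\partial_{\dot\theta}\Phi=0$, for all $X'$. ∎

## Appendix B: Rigidity of the reference network

We prove Lemma 3. Define the *gain* $\gamma_{l,j}(\omega)=\partial f_\omega/\partial q^l_j$ for $0\le l\le L$. It depends only on the letters $\omega_{l+1},\dots,\omega_L$. Stars denote values at $\mathbf W_*$.

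**The gains are pinned:** We claim that
$$\gamma_{l,j}(\omega)=\gamma^*_{l,j}(\omega)\quad\text{for all }l,j\text{ and all basic }\omega.\tag{B1}$$
For $l=0$ this follows from item 1 of the data.

For $l\ge1$ we may assume $\omega_1=\dots=\omega_l=\emptyset$. Let $\omega'$ be obtained by setting $\omega'_l=\{j\}$. At $q=0$,
$$f_{\omega'}-f_\omega=\gamma_{l,j}(\omega)\,\zeta^l_j(u),\tag{B2}$$
where $\zeta^l(u)=E^lu^{l-1}-b^l$ is computed with all earlier signal activities equal to zero. In that situation, each $u^{l-1}_k$ equals $u_k$ plus a linear function of $u_1,\dots,u_{l-1}$. The first coordinate of $u_l$ therefore has coefficient $1$ in $\zeta^l_j$. The left side of Eq. (B2) is pinned by items 1 and 2, and comparing this coefficient proves Eq. (B1).

**The parameters $E,b,e,\Gamma$:** Choose all letters after position $l$ equal to $\{1\}$, so that $\gamma^*_{l,j}>0$. Equation (B2) then gives $\zeta^l(u)=\Xi u_l$. The constant term gives $b^l=0$. The coefficients of $u_l,\dots,u_L,u_\circ$ give $E^l=E^l_*$. Since $\Xi$ is injective, it follows that $u^{l-1}_l=u_l$ when there is no signal.

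The word $(\emptyset,\dots,\emptyset)$ gives in the same way $b^{L+1}=0$, $e=1$ and $u^L_\circ=u_\circ$. By Eq. (10),
$$\sum_{k<l}\Gamma^k_lu_k=0\quad(l\le L),\qquad\sum_{k\le L}\Gamma^k_\circ u_k=0$$
for all $u$. Hence $\Gamma=0$.

**The parameters $\Lambda$:** Fix $0\le l<L$ and $j$, and let $\lambda_k$ be the $j$-th column of $\Lambda^{l+1}_k$, for $k\in\{l+2,\dots,L,\circ\}$. Whenever $\omega_{l+1}=\emptyset$ we have $\gamma^*_{l,j}(\omega)=0$. If all letters after position $l$ are empty, the gain equals $\lambda_\circ$, so $\lambda_\circ=0$.

We proceed by downward induction on $k$, from $L$ to $l+2$. Take the letters in positions $l+1,\dots,k-1$ empty, $\omega_k=\{i\}$ with $i\in\{1,2,3\}$, and all later letters equal to $\{1\}$. The columns $\lambda_{k'}$ with $k'<k$ feed only inactive neurons, and those with $k'>k$ vanish. Thus
$$0=\gamma_{l,j}(\omega)=\gamma_{k,i}(\omega)\;\xi_i\cdot\lambda_k ,$$
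with $\gamma_{k,i}(\omega)>0$ by Eq. (B1). The vectors $\xi_1,\xi_2,\xi_3$ are independent, so $\lambda_k=0$. Hence $\Lambda=0$.

**The signal weights:** With all letters equal to $\{1\}$, we now have $\gamma_{L,j}=v_j$ and $\gamma_{l-1,j}=W^l_{1j}\gamma_{l,1}$. Equation (B1) gives $v=\mathbf 1$ and $W^l_{1j}=A_{1j}$ for all $l,j$.

Put $R^l_{ij}=W^l_{ij}/A_{ij}$, which is positive near $\mathbf W_*$. For a path $\pi=(j_0,\dots,j_L)$, let $R(\pi)=\prod_{l=1}^LR^l_{j_lj_{l-1}}$. Draw $\pi$ from the Markov chain with transition matrix $A$ and uniform initial law. The pin of item 3 says that $\mathbb E\,R(\pi)=1$. The conditions $f(x_{ij})\ge\epsilon$ say that $R(\pi_{ij})\ge1$ for the alternating paths $\pi_{ij}=(i,j,i,\dots)$.

Each step of the chain has law $A_{ij}/m$. Because $A$ is symmetric, so does each step of $\pi_{ij}$ when $(i,j)$ is drawn from this law. Therefore
$$\mathbb E\log R(\pi)=\sum_{i,j}\frac{A_{ij}}m\log R(\pi_{ij})\ \ge\ 0=\log\mathbb E\,R(\pi).$$
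Jensen's inequality is saturated, and every path has positive probability. So $R(\pi)=1$ for every path.

Finally, follow an arbitrary path up to layer $l$ and stay at neuron $1$ afterwards. Since $R^k_{1j}=1$ for all $k$ and $j$, we get $\prod_{k\le l}R^k_{j_kj_{k-1}}=1$ for every $l$. Hence all $R^l_{ij}$ equal $1$, and $\mathbf W=\mathbf W_*$. ∎
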